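\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{cla}[teo]{Claim}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{question}{Question}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\U}{\mathscr U}
\newcommand{\rk}{{\rm rk}}
\newcommand{\cost}{{\rm cost}}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Universal Maharam algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perovi\'c and Veli\v{c}kovi\'c showed that the exhaustivity ranks of separable Maharam algebras are unbounded in $\omega_1$, so that none of these algebras contains all the others. We prove that the rank is the only obstruction. For every countable ordinal $\alpha$ there is a homogeneous separable Maharam algebra which contains, as a complete subalgebra, every separable Maharam algebra of rank at most $\alpha$. The main tool is an amalgamation theorem: a countable tree of submeasures on finite algebras, all of whose branches are exhaustive, can be realized, after taking square roots, inside a single exhaustive submeasure. The case of well-founded trees already yields Talagrand's solution of Maharam's problem and the theorem of Perovi\'c and Veli\v{c}kovi\'c.
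\end{abstract}

\maketitle

\section{Introduction}

Let $\B$ be a Boolean algebra. A function $\nu:\B\to[0,+\infty)$ is a {\em submeasure} if, for all $x,y\in\B$,
\begin{enumerate}
\item $\nu(\mathbf 0)=0$,
\item $\nu(x)\leq\nu(x\vee y)\leq\nu(x)+\nu(y)$.
\end{enumerate}
It is {\em positive} if it vanishes only at $\mathbf 0$, {\em exhaustive} if it tends to $0$ along every disjoint sequence, and {\em continuous} if it tends to $0$ along every decreasing sequence with infimum $\mathbf 0$. A {\em Maharam algebra} is a complete Boolean algebra, with $\mathbf 0\neq\mathbf 1$, on which there is a positive continuous submeasure $\nu$. It is {\em separable} if it is separable for the metric $\nu(x\triangle y)$.

We use freely the following standard facts, see \cite[\S 393]{Fr3}. A Maharam algebra is ccc and metrically complete. Its positive continuous submeasures are exhaustive, and they all define the same uniformity. Conversely, if $\nu$ is a nonzero exhaustive submeasure on $\B$, then the metric completion of $\B$ modulo the null elements is a Maharam algebra $\M(\B,\nu)$, on which $\nu$ induces a positive continuous submeasure. By an {\em embedding} of complete Boolean algebras we mean an isomorphism onto a complete subalgebra.

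The classical examples are the measure algebras, for which $\nu$ can be chosen additive. They were classified by Maharam \cite{Ma42}. In particular, every separable measure algebra embeds into the Lebesgue measure algebra, and the latter is {\em homogeneous}, i.e. isomorphic to each of its nonzero principal ideals. Maharam \cite{Ma47} asked whether there are any other examples. Kalton and Roberts \cite{KR} proved that there are none among the {\em uniformly} exhaustive submeasures, for which the disjoint families of elements of submeasure $\geq\epsilon$ have bounded size, for each $\epsilon>0$. The problem was settled by Talagrand, building on work of Roberts \cite{Ro} and Farah \cite{Fa}.

\begin{teo}[\cite{Ta}]\label{Talagrand}
Not every Maharam algebra is a measure algebra.
\end{teo}

The failure of uniformity is measured by an ordinal, see \cite[\S 539]{Fr5} and \cite{PV}. Given an exhaustive submeasure $\nu$ and $\epsilon>0$, write $\mathcal D_\epsilon(\nu)$ for the collection of finite disjoint families of elements of submeasure $\geq\epsilon$. This collection is well-founded under reverse inclusion. We write $\rk_\epsilon(\nu)$ for the rank of the empty family, and put
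\[
\rk(\nu)=\sup\{\rk_\epsilon(\nu):\epsilon>0\}.
\]
All positive continuous submeasures on a Maharam algebra $\M$ give the same value, the {\em exhaustivity rank} $\rk(\M)$. It does not increase when we pass to a complete subalgebra, and it is countable when $\M$ is separable. Measure algebras have rank at most $\omega$, while by a result of Fremlin all other Maharam algebras have rank at least $\omega^\omega$, see \cite[\S 1]{PV}. Perovi\'c and Veli\v{c}kovi\'c combined Talagrand's method with Schreier families to prove the following.

\begin{teo}[\cite{PV}]\label{PV}
The ranks of separable Maharam algebras are unbounded in $\omega_1$.
\end{teo}

So no separable Maharam algebra can play for the whole class the role that the Lebesgue algebra plays for rank $\omega$. One may still hope to recover this part of the classical structure theory one rank at a time.

\begin{question}
Given $\alpha<\omega_1$, do all separable Maharam algebras of rank at most $\alpha$ embed into a single separable Maharam algebra?
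\end{question}

\begin{question}
Does every separable Maharam algebra embed into a homogeneous one?
\end{question}

We answer both questions affirmatively.

\begin{teo}\label{main}
For every $\alpha<\omega_1$ there is a homogeneous separable Maharam algebra $\HH_\alpha$ into which every separable Maharam algebra of rank at most $\alpha$ embeds.
\end{teo}

Thus a class of separable Maharam algebras has a common separable extension if and only if its ranks are bounded below $\omega_1$. It also follows, in ZFC, that the separable Maharam algebras are exactly the complete subalgebras of the members of one chain of length $\omega_1$.

Finitely many exhaustive submeasures can be combined by an iterated product, see \cite[\S 392]{Fr3}. Here we have to combine continuum many of them on a countable algebra. We arrange their finite pieces in a tree, and prove that any countable tree of submeasures with exhaustive branches can be amalgamated (Theorem \ref{amalgamation}). Theorems \ref{Talagrand} and \ref{PV} follow from the case in which the tree has no infinite branch.

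Both the question and the use of trees have a model in Banach space theory. Szlenk \cite{Sz} used an ordinal index to show that there is no universal separable reflexive space, and universal spaces for classes of bounded index were constructed in \cite{AD}, \cite{DF} and \cite{OSZ}. Amalgamation along a tree is the method of \cite{AD} and \cite{DF}. Our way of obtaining exhaustivity rests on three earlier ideas. From Roberts \cite{Ro} we take sets which are thin on many successive intervals, and the selection argument for them. From Farah \cite{Fa} we take the requirement that the holes of a thin set be large, and the device of cutting thin sets in the middle and passing to a limit of covers. From Talagrand \cite{Ta} we take the backward order of the definition, in which sets of large weight are tested against those of smaller weight. What is added here is a notion of thinness that preserves prescribed values of a given submeasure, and a condition, tameness, under which there are enough such thin sets.

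Here is the plan of the paper. In \S 2 we introduce tame gauges and obtain them from trees of submeasures. In \S 3 we associate a submeasure to a gauge and bound it from below. In \S 4 we show that this submeasure is exhaustive when the gauge is tame, which gives the amalgamation theorem. In \S 5 we construct universal algebras, and in \S 6 we make them homogeneous. No result of \cite{Fa}, \cite{PV}, \cite{Ro} or \cite{Ta} is assumed in the proofs.

\section{Tame gauges and trees of submeasures}

From now on $\B$ denotes a countable algebra of subsets of a nonempty set $\Omega$. When an ultrafilter $\U$ on $\mathbb N$ is given, ``for almost all $j$'' means for a set of $j$ belonging to $\U$.

\begin{defi}
A {\em gauge} is a function $g:\B\to[0,+\infty]$ such that $g(\emptyset)=0$, $g(\Omega)\leq1$ and $g(G\cup G')\leq g(G)+g(G')$, for all $G,G'\in\B$. The submeasure {\em generated} by $g$ is
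\[
\phi(E)=\inf\{g(G):E\subseteq G\in\B\}.
\]
\end{defi}

Note that $\phi\leq 1$. A gauge need not be monotone, so a bound on $g(G)$ can say much more about $G$ than a bound on $\phi(G)$.

\begin{defi}\label{tame}
The gauge $g$ is {\em tame} if the following holds whenever $(G_j)_j$ is a sequence in $\B$ with $\sup_jg(G_j)<\infty$ and $\U$ is a nonprincipal ultrafilter on $\mathbb N$. Let $\lambda$ be the submeasure
\[
\lambda(A)=\lim_{j\to\U}\phi(A\sm G_j).
\]
Then for every $\epsilon>0$ there are $C\in\B$ and $\delta>0$ such that:
\begin{enumerate}
\item[$(1)$] $\lambda(C)\leq\epsilon$,
\item[$(2)$] $\phi(A\sm C)\leq\epsilon$, for every $A\in\B$ with $\lambda(A)\leq\delta$.
\end{enumerate}
\end{defi}

For exhaustive $\phi$ this is a familiar form of the Lebesgue decomposition.

\begin{lemma}\label{Lebesgue}
Let $\phi$ and $\lambda$ be submeasures on an algebra of sets $\A$, with $\phi$ exhaustive, and let $\epsilon>0$. There are $C\in\A$ and $\delta>0$ such that $\lambda(C)\leq\epsilon$, and $\phi(A\sm C)\leq\epsilon$ for every $A\in\A$ with $\lambda(A)\leq\delta$.
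\end{lemma}

\begin{proof}
Otherwise we can choose recursively $A_n\in\A$ such that $\lambda(A_n)\leq2^{-n-1}\epsilon$ and $\phi(A_n\sm\bigcup_{i<n}A_i)>\epsilon$. This contradicts exhaustivity.
\end{proof}

Our examples come from trees. All trees have a root, and each node has finitely many predecessors. A {\em subtree} is a nonempty downward closed subset, and a {\em path} is a linearly ordered subtree, finite or infinite.

\begin{defi}
A {\em tree of submeasures} consists of a countable tree $\T$, nonempty finite sets $\Omega_t$ for $t\in\T$, commuting surjections $\pi_{st}:\Omega_t\to\Omega_s$ for $s<t$, and submeasures $\mu_t$ on $\mathcal P(\Omega_t)$, such that $\mu_t(\Omega_t)=1$ and $\mu_t(\pi_{st}^{-1}(E))=\mu_s(E)$, for all $s<t$ and $E\subseteq\Omega_s$.
\end{defi}

Fix such a tree for the rest of this section, and let
\[
\Omega=\Big\{x\in\prod_{t\in\T}\Omega_t:\pi_{st}(x_t)=x_s\text{ whenever }s<t\Big\}.
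\]
Any coherent choice of coordinates on a subtree extends to a point of $\Omega$. We may therefore identify $\mathcal P(\Omega_t)$ with the algebra $\A_t$ of subsets of $\Omega$ depending only on $x_t$. For a subtree $S$, let $\B_S$ be the algebra generated by the $\A_s$, $s\in S$, and let $\B=\B_\T$. If $b$ is a path then $\B_b=\bigcup_{t\in b}\A_t$, and the $\mu_t$, $t\in b$, define a submeasure $\mu_b$ on $\B_b$. We call the tree {\em exhaustive} if every $\mu_b$ is exhaustive. For finite paths this is automatic.

\begin{defi}\label{tree-gauge}
A {\em pattern} is a finite sequence $P=(t_i,G_i)_i$ with $t_i\in\T$ and $G_i\in\A_{t_i}$. We let
\[
X(P)=\bigcup_iG_i\quad\text{and}\quad\cost(P)=\sum_i\mu_{t_i}(G_i)^{1/2}.
\]
The {\em gauge of the tree} is $g(G)=\inf\{\cost(P):X(P)=G\}$, where $\inf\emptyset=+\infty$.
\end{defi}

Let $\phi$ be the submeasure generated by this gauge. The next lemma pushes a cover down to a given finite subtree.

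\begin{lemma}\label{pruning}
Let $S$ be a finite subtree and $P=(t_i,G_i)_i$ a pattern. For $t\in\T$ let $t^S$ be the largest $s\in S$ with $s\leq t$. There are sets $Y_s\in\A_s$, for $s\in S$, such that:
\begin{enumerate}
\item[$(1)$] $\bigcup_sY_s$ is the largest member of $\B_S$ contained in $X(P)$,
\item[$(2)$] $\mu_s(Y_s)\leq\sum\{\mu_{t_i}(G_i):t_i^S=s\}$, for every $s\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a finite subtree $S'\supseteq S$ containing all the $t_i$, and put $Y_t=\bigcup\{G_i:t_i=t\}$, for $t\in S'$. We remove the nodes of $S'\sm S$ one at a time. Let $t$ be maximal in $S'\sm S$, let $u$ be its immediate predecessor, and let $Y$ be the largest member of $\A_u$ contained in $Y_t$. Delete $t$ and replace $Y_u$ by $Y_u\cup Y$. Since $\mu_u(Y)\leq\mu_t(Y_t)$ and $u^S=t^S$, this procedure ends with sets satisfying (2).

The union of the sets never grows. For (1) it is enough to check that a set $A\in\B_S$ which is covered before one step is still covered after it. Suppose $x\in A$ is no longer covered. As $x\notin Y$, we can change $x$ at $t$ and at the nodes above $t$ so as to obtain a point $x'\in\Omega\sm Y_t$. No other node of $S'$ is affected. Hence $x'\in A$, and $x'$ was not covered before the step, a contradiction.
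\end{proof}

\begin{coro}\label{marginal}
If $t\in\T$ and $E\in\A_t$, then $\phi(E)=\mu_t(E)^{1/2}$.
\end{coro}

\begin{proof}
The inequality $\leq$ is clear. If $E\subseteq X(P)$, Lemma \ref{pruning} with $S=\{s:s\leq t\}$ gives $\mu_t(E)\leq\sum_s\mu_s(Y_s)\leq\sum_i\mu_{t_i}(G_i)\leq\cost(P)^2$.
\end{proof}

The square root in Definition \ref{tree-gauge} is needed for the next proposition. It ensures that a pattern of bounded cost has almost all of its mass on a bounded number of nodes.

\begin{prop}\label{tree-tame}
The gauge of an exhaustive tree of submeasures is tame.
\end{prop}

\begin{proof}
Let $(G_j)_j$, $\U$, $\lambda$ and $\epsilon$ be as in Definition \ref{tame}. Choose $K$ and patterns $P_j=(t_{j,i},G_{j,i})_{i\geq1}$ with $X(P_j)=G_j$ and $\cost(P_j)\leq K$. We pad them with empty sets, and order the terms so that $a_{j,i}=\mu_{t_{j,i}}(G_{j,i})^{1/2}$ is nonincreasing in $i$. Then $a_{j,i}\leq K/i$, so
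\begin{equation}\label{tail}
\sum_{i>L}a_{j,i}^2\leq K^2/L,\quad\text{for all }j\text{ and all }L\geq1.
\end{equation}
Let $a_i=\lim_{j\to\U}a_{j,i}$, and let $b_i$ be the path consisting of those $s$ such that $s\leq t_{j,i}$ for almost all $j$. Since $\sum_ia_i\leq K$, there is $N\geq 1$ with $\sum_{i>N}a_i\leq\epsilon/3$.

By Corollary \ref{marginal}, $\phi$ is exhaustive on each $\B_{b_i}$. By Lemma \ref{Lebesgue} there are $C_i\in\B_{b_i}$, for $i\leq N$, and $0<\delta\leq\epsilon/6$, such that $\lambda(C_i)\leq\epsilon/(3N)$, and $\phi(E\sm C_i)\leq\epsilon/(3N)$ whenever $E\in\B_{b_i}$ and $\lambda(E)\leq2\delta$. Put $C=\bigcup_{i\leq N}C_i$. Then $\lambda(C)\leq\epsilon$.

Suppose now that $A\in\B$ and $\lambda(A)\leq\delta$. Fix a finite subtree $S$ with $A\in\B_S$. For almost all $j$ there is a pattern $Q_j$ of cost less than $2\delta$ covering $A\sm G_j$. Apply Lemma \ref{pruning} to the concatenation of $P_j$ and $Q_j$. There are finitely many possible outcomes, so we get the same sets $(Y_s)_{s\in S}$ for almost all $j$. They cover $A$, and $\lambda(\bigcup_sY_s)\leq2\delta$. For $i\leq N$ the set $\bigcup\{Y_s:s\in S\cap b_i\}$ lies in $\B_{b_i}$. Hence, letting $S_0=S\cap\bigcup_{i\leq N}b_i$, we have
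\[
\phi\Big(\bigcup_{s\in S_0}Y_s\sm C\Big)\leq\epsilon/3.
\]

It remains to estimate the other $Y_s$. Fix $L>N$. For almost all $j$, we have $t_{j,i}^S\in S_0$ for all $i\leq N$. So the first $N$ terms of $P_j$ do not contribute to the bound in Lemma \ref{pruning}(2) when $s\notin S_0$. Using \eqref{tail} and the subadditivity of the square root, we obtain
\[
\sum_{s\in S\sm S_0}\mu_s(Y_s)^{1/2}\leq\sum_{N<i\leq L}a_{j,i}+\frac{|S|\,K}{\sqrt L}+2\delta .
\]
Let first $j\to\U$ and then $L\to\infty$. The left side is thus at most $2\epsilon/3$, and so $\phi(A\sm C)\leq\epsilon$.
\end{proof}

\section{Thin sets relative to a gauge}

In this section and the next we fix a gauge $g$ on a countable algebra $\B$, the submeasure $\phi$ that it generates, and the following auxiliary data:
\begin{enumerate}
\item finite subalgebras $\B_0\subseteq\B_1\subseteq\cdots$ with union $\B$,
\item integers $1\leq K_0\leq K_1\leq\cdots$ tending to infinity,
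\item finite groups $\Gamma_0\subseteq\Gamma_1\subseteq\cdots$ of automorphisms of $\B$, such that each $\gamma\in\bigcup_m\Gamma_m$ maps every $\B_n$ onto itself and satisfies $\phi\circ\gamma\leq L_\gamma\phi$, for some constant $L_\gamma\geq1$.
\end{enumerate}
The groups are used only in \S 6. Until then one can take them trivial and let $K_m=m+1$.

We shall make $\phi$ exhaustive by assigning small weights to certain sets. This must not change the values that we want to keep, so we start from sets whose removal has little effect on $\phi$.

\begin{defi}
A set $Z\in\B$ is $(m,p)$-{\em negligible} if
\[
\phi(D\sm(G\cup\gamma Z))\geq\phi(D\sm G)-\frac1{pK_m},
\]
for all $D\in\B_m$, all $\gamma\in\Gamma_m$ and all $G\in\B$ with $g(G)\leq pK_m$.
\end{defi}

This property is invariant under $\Gamma_m$, and it becomes stronger as $m$ or $p$ increases. Two negligible sets may well cover $\Omega$. However, negligible sets can be removed one after another if each is negligible over an algebra containing the previous ones. We therefore give small weight only to intersections of many sets which are negligible at successive levels. Put
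\[
p_0=1,\qquad q_k=6\cdot2^kp_k^2,\qquad p_{k+1}=4q_k .
\]

\begin{defi}\label{links}
We define links, chains and families simultaneously.
\begin{enumerate}
\item[$(1)$] A $k$-{\em link} is a triple $(m,n,S)$, with $k\leq m<n$ and $S\in\B_n$, such that $S\cup X(\F)$ is $(m,q_k)$-negligible for every $(k+1)$-family $\F$ located in $[m,n]$ with $w(\F)\leq q_k$.
\item[$(2)$] A {\em chain of type} $k$ consists of the integer $k$ and a sequence of $k$-links $(m_i,n_i,S_i)_{1\leq i\leq r}$, where $1\leq r\leq2^kq_k$ and $n_i\leq m_{i+1}$ for $i<r$. Its {\em set} is $\bigcap_iS_i$ and its {\em weight} is $q_k/r$. It is {\em located} in an interval $I$ if $[m_1,n_r]\subseteq I$.
\item[$(3)$] A $k$-{\em family} is a finite set $\F$ of chains of types $\geq k$. We write $X(\F)$ for the union of their sets and $w(\F)$ for the sum of their weights. We say that $\F$ is located in $I$ if all its members are. A {\em family} is a $0$-family.
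\end{enumerate}
\end{defi}

This is a recursion on $n-k$. Indeed, whether $(m,n,S)$ is a $k$-link depends only on the $l$-links $(m',n',S')$ with $l>k$ and $n'\leq n$.

A chain of type $k$ has weight at least $2^{-k}$ and is located in $[k,\infty)$. Hence a family of weight less than $2^{-m}$ is located in $[m,\infty)$. Only finitely many chains are located in $[0,n]$, and their sets belong to $\B_n$. Any nonempty subsequence of a chain is a chain of the same type, whose set contains the original one.

If a chain has $r\geq2$ links, its {\em head} consists of the first $\lfloor r/2\rfloor$ links and its {\em tail} of the others. Suppose that all chains of $\F$ have at least two links. Let $\F^{\leq n}$ be the set of those heads of members of $\F$ which are located in $[0,n]$, and let $\F^{\geq n}$ be the set of tails of the remaining members. Then $\F^{\leq n}$ increases with $n$, the family $\F^{\geq n}$ is located in $[n,\infty)$, and
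\begin{equation}\label{split}
\begin{gathered}
X(\F)\subseteq X(\F^{\leq n})\cup X(\F^{\geq n}),\\
w(\F^{\leq n})\leq3w(\F),\qquad w(\F^{\geq n})\leq2w(\F).
\end{gathered}
\end{equation}

\begin{defi}
For $E\in\B$, let
\[
\nu_{k,m}(E)=\inf\big\{w(\F)+\phi(E\sm X(\F))\big\},
\]
where $\F$ ranges over the $k$-families located in $[m,\infty)$. We write $\nu$ for $\nu_{0,0}$.
\end{defi}

These are submeasures, and $\nu\leq\nu_{k,m}\leq\phi$.

\begin{lemma}\label{invariance}
Let $\gamma\in\Gamma_m$. If $(m,n,S)$ is a $k$-link then so is $(m,n,\gamma S)$. Consequently $\gamma$ acts on the $k$-families located in $[m,\infty)$, preserving weights, and $\nu_{k,m}\circ\gamma\leq L_\gamma\nu_{k,m}$. Moreover, $\nu(\gamma E)\leq L_\gamma\nu(E)$ whenever $\nu(E)<2^{-m}$.
\end{lemma}

\begin{proof}
We use induction on $n-k$. Let $\F$ be as in Definition \ref{links}(1). By the inductive hypothesis $\gamma^{-1}\F$ is another such family. Therefore $\gamma S\cup X(\F)=\gamma(S\cup X(\gamma^{-1}\F))$ is $(m,q_k)$-negligible. This proves the first assertion, and the second follows. For the last one, note that $\nu(E)<2^{-m}$ implies $\nu(E)=\nu_{0,m}(E)$.
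\end{proof}

All our lower bounds come from the following proposition.

\begin{prop}\label{removal}
If $\F$ is a $k$-family located in $[m,\infty)$ and $w(\F)\leq p_k$, then $X(\F)$ is $(m,p_k)$-negligible.
\end{prop}

\begin{proof}
We fix an upper bound for the types of the chains involved and argue by downward induction on $k$, for all $m$ at once. If $k$ exceeds the bound then $\F$ is empty and there is nothing to prove. Otherwise, let $N$ be the number of chains of type $k$ in $\F$. If $N=0$ the inductive hypothesis applies directly, so suppose $N\geq1$. We have $N\leq2^kp_k$, and every chain of $\F$ has at least $q_k/p_k\geq6N$ links.

We first apply Roberts' selection argument to the chains of type $k$. Pick one whose first link has the least right endpoint, and select this link. Discard this chain, as well as the first link of each of the others, and repeat. We obtain links $(m_i,n_i,S_i)$, for $1\leq i\leq N$, one from each chain of type $k$, such that
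\[
m\leq m_1<n_1\leq m_2<\dots\leq m_N<n_N .
\]
The $2N$ points $m_i,n_i$ cut $[m,\infty)$ into consecutive closed intervals $I_0,\dots,I_{2N}$, some possibly degenerate, with $I_{2i-1}=[m_i,n_i]$. Let $u_j$ be the left endpoint of $I_j$.

Consider a chain of $\F$ of type $>k$, with $r$ links. At most $2N$ of its links have a cut point strictly between their endpoints. So some $I_j$ contains at least $(r-2N)/(2N+1)\geq r/(6N)$ of them. Replace the chain by the subchain formed by these links. In this way we get $(k+1)$-families $\F_j$ located in $I_j$, with $w(\F_j)\leq6Np_k\leq q_k$. Put
\[
Z_{2i-1}=S_i\cup X(\F_{2i-1}),\qquad Z_{2i}=X(\F_{2i}).
\]
Then $X(\F)\subseteq\bigcup_jZ_j$, and $Z_j\in\B_{u_{j+1}}$ for $j<2N$. Each $Z_j$ is $(u_j,q_k)$-negligible. For odd $j$ this is the definition of a link, and for even $j$ it follows from the inductive hypothesis, since $q_k\leq p_{k+1}$.

Now let $D\in\B_m$, $\gamma\in\Gamma_m$ and $g(G)\leq p_kK_m$. Put $D_0=D$ and $D_{j+1}=D_j\sm\gamma Z_j$. For $j\leq2N$ we have $D_j\in\B_{u_j}$, and hence
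\[
\phi(D_{j+1}\sm G)\geq\phi(D_j\sm G)-\frac1{q_kK_m}.
\]
Since $(2N+1)/q_k\leq1/p_k$, adding these inequalities gives the result.
\end{proof}

\begin{coro}\label{values}
If $g(G)\leq1$, then $\nu(\Omega\sm G)=\phi(\Omega\sm G)$.
\end{coro}

\begin{proof}
Let $E=\Omega\sm G$. We must show that $w(\F)+\phi(E\sm X(\F))\geq\phi(E)$ for every family $\F$. We may assume that $\F\neq\emptyset$ and $w(\F)\leq1$. Let $k$ be the least type occurring in $\F$. By Proposition \ref{removal},
\[
\phi(E)-\phi(E\sm X(\F))\leq1/p_k\leq2^{-k}\leq w(\F).\qedhere
\]
\end{proof}

\section{Exhaustivity}

Given a disjoint sequence $(E_i)_i$, we look for a link whose set nearly contains all but finitely many $E_i$. The first lemma provides candidates for the complement of this set. Its second clause says that no nonzero element of the metric completion is disjoint from all the candidates.

\begin{lemma}\label{holes}
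Let $\theta$ be a submeasure on $\B$, let $(E_i)_i$ be a disjoint sequence in $\B$, and let $\epsilon>0$. There is an increasing sequence $(H_j)_j$ in $\B$ with the following properties.
\begin{enumerate}
\item[$(1)$] $\limsup_i\theta(E_i\cap H_j)\leq\epsilon$, for every $j$.
\item[$(2)$] Suppose $R_t\in\B$ and $e_t\to0$ are such that, for every $t$, we have $\theta(R_t\cap H_j)\leq e_t$ for all $j$, and $\theta(R_t\sm R_u)\leq e_t$ for all large $u$. Then $\theta(R_t)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d(H)=\limsup_i\theta(E_i\cap H)$. This is a submeasure vanishing on each $E_i$. For $A\in\B$ put
\[
s(A)=\sup_{\delta>0}\ \inf\{\theta(A\sm H):H\in\B,\ d(H)\leq\delta\}.
\]
Let $(A_j)_j$ list $\B$, with each set repeated infinitely often. Choose $W_j\in\B$ such that $d(W_j)\leq2^{-j-1}\epsilon$ and $\theta(A_j\sm W_j)\leq s(A_j)+2^{-j}$, and let $H_j=\bigcup_{i\leq j}(W_i\cup E_i)$. Then (1) holds, and $\inf_j\theta(A\sm H_j)\leq s(A)$ for every $A$.

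In the situation of (2) we have $d(R_u)\leq e_u$, because $E_i\subseteq H_i$. Thus the sets $R_u$ witness that $s(R_t)\leq e_t$. It follows that
\[
\theta(R_t)\leq e_t+\inf_j\theta(R_t\sm H_j)\leq2e_t.\qedhere
\]
\end{proof}

\begin{lemma}\label{finding-links}
Suppose $g$ is tame. Let $(E_i)_i$ be a disjoint sequence in $\B$, let $k\leq m$ and let $\epsilon>0$. There is a $k$-link $(m,n,S)$ such that $\limsup_i\nu(E_i\sm S)\leq\epsilon$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{holes} to $\theta=\nu_{k+1,m}$. Since $\nu\leq\theta$, it is enough to show that $(m,n,\Omega\sm H_j)$ is a $k$-link for some $j$ and $n$. Suppose not, and let $\eta=1/(q_kK_m)$. Taking Lemma \ref{invariance} into account, for every $j$ we find $D_j\in\B_m$, $\gamma_j\in\Gamma_m$, a set $G_j'$ with $g(G_j')\leq q_kK_m$, and a $(k+1)$-family $\F_j$ located in $[m,\infty)$ with $w(\F_j)\leq q_k$, such that
\[
\phi\big((D_j\cap\gamma_jH_j)\sm(G_j'\cup X(\F_j))\big)<\phi(D_j\sm G_j')-\eta .
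\]
Cover the set on the left by some $G_j''$ with $g(G_j'')<\phi(D_j\sm G_j')-\eta$, and put $G_j=G_j'\cup G_j''$. Then $g(G_j)\leq q_kK_m+1\leq p_{k+1}K_m$, and
\begin{equation}\label{covers}
D_j\cap\gamma_jH_j\subseteq G_j\cup X(\F_j),\qquad\phi(D_j\sm G_j)>\eta .
\end{equation}

Fix a nonprincipal ultrafilter $\U$. There are $D$ and $\gamma$ such that $D_j=D$ and $\gamma_j=\gamma$ for almost all $j$. Let $\lambda(A)=\lim_{j\to\U}\phi(A\sm G_j)$. Then $\lambda(D)\geq\eta$. We shall obtain a contradiction by showing that $\lambda(D)\leq\eta/4$.

Every chain of $\F_j$ has at least $q_{k+1}/q_k\geq2$ links. For each $n$ there are finitely many possibilities for $\F_j^{\leq n}$, so it is equal to a fixed family $\E_n$ for almost all $j$. The $\E_n$ form an increasing sequence of $(k+1)$-families located in $[m,\infty)$, and $w(\E_n)\leq3q_k$ by \eqref{split}. Let $V_n=X(\E_n)\in\B_n$ and $\tau_t=\sup_nw(\E_n)-w(\E_t)$. Then $\tau_t\to0$, and $\theta(V_n\sm V_t)\leq\tau_t$ for all $n$ and $t$.

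\begin{cla}\label{claim-null}
For every $i$ we have $\lim_n\lambda((D\cap\gamma H_i)\sm V_n)=0$.
\end{cla}

\begin{proof}
Take $n\geq m$ with $H_i\in\B_n$, and let $A=(D\cap\gamma H_i)\sm V_n\in\B_n$. By \eqref{split} and \eqref{covers}, $A\subseteq G_j\cup X(\F_j^{\geq n})$ for almost all $j$. Since $w(\F_j^{\geq n})\leq2q_k\leq p_{k+1}$, the set $X(\F_j^{\geq n})$ is $(n,p_{k+1})$-negligible by Proposition \ref{removal}. Hence $\phi(A\sm G_j)\leq1/K_n$ for almost all $j$, and so $\lambda(A)\leq1/K_n$.
\end{proof}

For $t\geq1$, use tameness to choose $C_t\in\B$ and $\delta_t>0$ such that $\lambda(C_t)\leq1/t$, and $\phi(A\sm C_t)\leq1/t$ whenever $\lambda(A)\leq\delta_t$. Put $R_t=D\sm(C_t\cup V_t)$.

\begin{cla}\label{claim-rest}
$\theta(R_t)\to0$.
\end{cla}

\begin{proof}
Let $e_t=1/t+\tau_t$. For all $i$ and $n$,
\[
R_t\cap\gamma H_i\subseteq\big((D\cap\gamma H_i)\sm(V_n\cup C_t)\big)\cup(V_n\sm V_t).
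\]
Taking $n$ large and using Claim \ref{claim-null}, we get $\theta(R_t\cap\gamma H_i)\leq e_t$. Also,
\[
R_t\sm R_u\subseteq(C_u\sm C_t)\cup(V_u\sm V_t),
\]
so $\theta(R_t\sm R_u)\leq e_t$ as soon as $1/u\leq\delta_t$. By Lemma \ref{invariance}, $\gamma$ and $\gamma^{-1}$ increase $\theta$ by at most a constant factor. So Lemma \ref{holes}(2) applies to the sets $\gamma^{-1}R_t$, and the claim follows.
\end{proof}

By Claim \ref{claim-rest} there are $(k+1)$-families $\mathcal R_t$ located in $[m,\infty)$ such that $w(\mathcal R_t)+\phi(R_t\sm X(\mathcal R_t))\to0$. For large $t$ the family $\E_t\cup\mathcal R_t$ has weight at most $3q_k+1\leq p_{k+1}$. Proposition \ref{removal} then gives, for every $j$,
\begin{align*}
\phi(D\sm G_j)&\leq\phi\big(D\sm(G_j\cup V_t\cup X(\mathcal R_t))\big)+\frac1{p_{k+1}K_m}\\
&\leq\phi(C_t\sm G_j)+\phi(R_t\sm X(\mathcal R_t))+\frac\eta4 .
\end{align*}
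Letting first $j\to\U$ and then $t\to\infty$, we conclude that $\lambda(D)\leq\eta/4$.
\end{proof}

\begin{teo}\label{exhaustive}
If $g$ is tame then $\nu$ is an exhaustive submeasure, $\nu\leq\phi$, and $\nu(\Omega\sm G)=\phi(\Omega\sm G)$ whenever $g(G)\leq1$.
\end{teo}

\begin{proof}
In view of Corollary \ref{values}, only exhaustivity remains. Let $(E_i)_i$ be a disjoint sequence, fix $k$, and let $r=2^kq_k$. Applying Lemma \ref{finding-links} $r$ times, we get a chain $(m_l,n_l,S_l)_{1\leq l\leq r}$ of type $k$ such that $\limsup_i\nu(E_i\sm S_l)\leq2^{-k}/r$ for each $l$. This chain has weight $2^{-k}$, so
\[
\limsup_i\nu(E_i)\leq\nu\Big(\bigcap_lS_l\Big)+\sum_l\limsup_i\nu(E_i\sm S_l)\leq2^{-k+1}.
\]
As $k$ was arbitrary, $\nu(E_i)\to0$.
\end{proof}

In a tree of submeasures, the complement of any $E\in\A_t$ has gauge at most $1$. Thus Corollary \ref{marginal}, Proposition \ref{tree-tame} and Theorem \ref{exhaustive} together give the amalgamation theorem.

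\begin{teo}\label{amalgamation}
For every exhaustive tree of submeasures there is an exhaustive submeasure $\nu$ on $\B_\T$ such that $\nu(E)=\mu_t(E)^{1/2}$, for all $t\in\T$ and $E\in\A_t$.\qed
\end{teo}

Clearly, the assumption that the tree is exhaustive is also necessary.

\begin{proof}[Proof of Theorems \ref{Talagrand} and \ref{PV}]
Let $\T\subseteq\mathbb N^{<\omega}$ be a well-founded tree whose root has rank $\alpha$. Let $\Omega_t=\{0,\dots,|t|\}$, let $\pi_{st}(i)=\min(i,|s|)$, and let $\mu_t$ be equal to $1$ on all nonempty sets. All paths are finite, so Theorem \ref{amalgamation} applies. For every $t$, the sets $\{x:x_s=|s|-1\}$, where $\emptyset\neq s\leq t$, are pairwise disjoint and have submeasure $1$. Therefore $\M(\B_\T,\nu)$ has rank at least $\alpha$. For $\alpha>\omega$ it is not a measure algebra.
\end{proof}

\section{Universal algebras}

We now code all submeasures of rank at most $\alpha$ by the paths of one countable exhaustive tree. We begin with two routine approximation lemmas.

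\begin{lemma}\label{countable-rank}
A separable Maharam algebra has countable rank.
\end{lemma}

\begin{proof}
Let $\mu$ be a positive continuous submeasure and $\A$ a countable metrically dense subalgebra. Given disjoint $a_0,a_1,\dots$ of submeasure $\geq\epsilon$, choose $a_i'\in\A$ with $\mu(a_i\triangle a_i')<2^{-i-2}\epsilon$, and put $a_i''=a_i'\sm\bigvee_{j<i}a_j'$. The $a_i''$ are disjoint and have submeasure $\geq\epsilon/2$, and $a_i''$ depends only on $a_0,\dots,a_i$. Hence $\rk_\epsilon(\mu)\leq\rk_{\epsilon/2}(\mu\restriction\A)<\omega_1$.
\end{proof}

\begin{lemma}\label{rational}
Let $\mu$ be a positive submeasure on a countable Boolean algebra $\A$, with $\mu(\mathbf 1)=1$. There is a rational valued submeasure $\mu'$ on $\A$ with $\mu'(\mathbf 1)=1$ and $\mu/2\leq\mu'\leq2\mu$.
\end{lemma}

\begin{proof}
Write $\A$ as an increasing union of finite subalgebras $\A_n$, and fix reals $1/2<r_0<r_1<\dots<1$. The submeasures on $\A_n$ form a polyhedral cone defined over $\mathbb Q$, in which the rational points are dense. Since $\mu$ is positive, there is a rational valued submeasure $\sigma_n$ on $\A_n$ with $r_n\mu\leq\sigma_n\leq r_{n+1}\mu$. Let $\mu_0=\sigma_0$ and
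\[
\mu_{n+1}(a)=\min\{\mu_n(c)+\sigma_{n+1}(a\sm c):c\in\A_n\},\quad\text{for }a\in\A_{n+1}.
\]
By induction, $\mu_n$ is a rational valued submeasure and $\mu/2\leq\mu_n\leq\sigma_n\leq\mu$. On $\A_n$ we have $\sigma_{n+1}\geq\sigma_n\geq\mu_n$, so $\mu_{n+1}$ extends $\mu_n$. Take the union of the $\mu_n$ and divide it by its value at $\mathbf 1$.
\end{proof}

We shall also use the following observation. A uniformly continuous homomorphism from a metrically dense subalgebra of a Maharam algebra into another Maharam algebra extends by continuity to the whole algebra. The extension maps sequences decreasing to $\mathbf 0$ to sequences decreasing to $\mathbf 0$. So, by the ccc, it preserves all suprema.

\begin{teo}\label{universal}
For every $\alpha<\omega_1$ there is a separable Maharam algebra $\M_\alpha$, with a positive continuous submeasure $\nu_\alpha$, which has the following property. If $\M$ is a separable Maharam algebra of rank at most $\alpha$, and $\mu$ is a positive continuous submeasure on $\M$ with $\mu(\mathbf 1)=1$, then there is an embedding $e:\M\to\M_\alpha$ such that
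\[
\mu(a)/2\leq\nu_\alpha(e(a))^2\leq2\mu(a),\quad\text{for all }a\in\M .
\]
\end{teo}

\begin{proof}
We define a tree $\T_\alpha$. A node of level $n$ consists of:
\begin{enumerate}
\item surjections $\Omega_0\leftarrow\Omega_1\leftarrow\dots\leftarrow\Omega_n$ between finite initial segments of $\mathbb N$, where $\Omega_0=\{0\}$,
\item a rational valued submeasure $\sigma$ on $\mathcal P(\Omega_n)$ with $\sigma(\Omega_n)=1$,
\item functions $\rho_l:\mathcal D_{1/l}(\sigma)\to\alpha+1$, for $1\leq l\leq n$, such that $F\subsetneq F'$ implies $\rho_l(F)>\rho_l(F')$.
\end{enumerate}
Its predecessor of level $i<n$ is obtained by keeping $\Omega_0\leftarrow\dots\leftarrow\Omega_i$, viewing $\mathcal P(\Omega_i)$ as a subalgebra of $\mathcal P(\Omega_n)$, and restricting $\sigma,\rho_1,\dots,\rho_i$ accordingly. Since $\alpha$ is countable, so is $\T_\alpha$. Attaching $\Omega_n$ and $\sigma$ to each node makes it a tree of submeasures.

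Along an infinite path $b$, the functions $\rho_l$ combine into a strictly decreasing ordinal valued function on $\mathcal D_{1/l}(\mu_b)$, for each $l$. Hence the tree is exhaustive. Let $\nu_\alpha$ be given by Theorem \ref{amalgamation}, and let $\M_\alpha=\M(\B_{\T_\alpha},\nu_\alpha)$.

Given $\M$ and $\mu$, choose finite subalgebras $\{\mathbf 0,\mathbf 1\}=\A_0\subseteq\A_1\subseteq\cdots$ whose union $\A$ is metrically dense in $\M$. Let $\mu'$ be given by Lemma \ref{rational}. For every $l$ we have $\rk_{1/l}(\mu')\leq\rk_{1/(2l)}(\mu)\leq\alpha$. So the atoms of the $\A_n$, the submeasure $\mu'$ and the rank functions of the $\mathcal D_{1/l}(\mu')$ determine an infinite path $b$ of $\T_\alpha$. We get an isomorphism $e:\A\to\B_b$ with $\nu_\alpha(e(a))^2=\mu'(a)$. The induced map into $\M_\alpha$ extends by continuity to $\M$. The extension preserves suprema and satisfies the required inequalities, so in particular it is injective.
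\end{proof}

\section{Homogeneity}

To deduce Theorem \ref{main} from Theorem \ref{universal}, it suffices to apply the following result to $\M_\alpha$.

\begin{teo}\label{homogeneous}
Every separable Maharam algebra embeds into a homogeneous separable Maharam algebra.
\end{teo}

A Boolean algebra is {\em weakly homogeneous} if any two nonzero principal ideals contain isomorphic nonzero principal ideals. By a theorem of Koppelberg and Solovay \cite[Theorem 4.1]{SR}, every weakly homogeneous complete Boolean algebra is isomorphic to a power of a homogeneous one. We shall obtain weak homogeneity by amalgamating many copies of one submeasure in a symmetric way.

Fix a separable Maharam algebra $\M$ and a positive continuous submeasure $\mu$ on it with $\mu(\mathbf 1)=1$. We may assume that $\M$ is atomless. Indeed, $\M$ embeds into some $\M_\alpha$ with $\alpha\geq\omega$, and the latter is atomless because the Lebesgue algebra embeds into it.

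Let $\mathcal C$ be the algebra of clopen subsets of $2^{\mathbb N}$. As $\mathcal C$ is free, there is a homomorphism $h:\mathcal C\to\M$ with metrically dense range. Let $F_n$ be the finite group of maps of $2^{\mathbb N}$ which flip some of the first $n$ coordinates, and put
\[
\mu^*(E)=\sup_{n\geq 0}\ 2^{-n}\max_{f\in F_n}\mu(h(fE)),\quad\text{for }E\in\mathcal C.
\]
This is an exhaustive submeasure with $\mu\circ h\leq\mu^*\leq1$, and $\mu^*\circ f\leq2^n\mu^*$ for $f\in F_n$. Let $\M^*=\M(\mathcal C,\mu^*)$. Then $h$ induces a homomorphism $\M^*\to\M$ preserving suprema, whose kernel is therefore a principal ideal. On the complementary principal ideal $\mu\circ h$ is a positive continuous submeasure. Hence the range is metrically complete, and so it is all of $\M$. Thus $\M$ is isomorphic to a principal ideal of $\M^*$.

Let $\T$ be the tree of finite sequences $t=(t_1,\dots,t_n)$ with $t_i\in\mathbb Z/d_i\mathbb Z$, where the $d_i$ are specified below. Let $\Omega_t=\{0,1\}^{|t|}$, with the restriction maps, and let $\mu_t$ be induced by $\mu^*$. This is an exhaustive tree of submeasures. We identify $\Omega$ with $\{0,1\}^{\T\sm\{\emptyset\}}$, the coordinate at $t$ being the last digit of $x_t$. Let $\B_n$ be the algebra generated by the coordinates of level at most $n$, and let $r_n$ be the number of its atoms. Since $r_n$ depends only on $d_1,\dots,d_n$, we can define recursively
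\[
K_n=4^nr_n,\qquad d_{n+1}=K_n^2+1 .
\]

Let $\Gamma_n$ be the group generated by the flips of coordinates of level at most $n$, and by the translations of $\T$ in the first $n+1$ entries. It is finite, and each of its members is a translation followed by a set of such flips. These maps preserve every $\B_m$. They send patterns to patterns, multiplying the cost by at most $2^n$. So we have data as required in \S 3.

Let $\nu$ be the resulting submeasure, and let $\HH=\M(\B_\T,\nu)$. By Proposition \ref{tree-tame} and Theorem \ref{exhaustive} this is a separable Maharam algebra, and any infinite path gives an embedding of $\M^*$ into it. By Lemma \ref{invariance}, every $\gamma\in\bigcup_n\Gamma_n$ induces an automorphism of $\HH$.

\begin{prop}\label{ergodic}
If $u,u'\in\HH$ are nonzero, then $\gamma u\wedge u'\neq\mathbf 0$ for some $\gamma\in\bigcup_n\Gamma_n$.
\end{prop}

\begin{proof}
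Let $c=\min(\nu(u),\nu(u'))/9$. Choose sequences $(A_N)_N$ and $(A_N')_N$ in $\B_\T$ converging to $u$ and $u'$, with all terms at distance less than $c/2$ from the limit. Fix $n\geq1$ such that $A_0,A_0'\in\B_n$ and $3\cdot2^{-n}<c$. We show that for every $N$ there is $\gamma\in\Gamma_n$ with
\begin{equation}\label{meet}
\nu(\gamma A_N\cap A_N')\geq1/K_n .
\end{equation}
Since $\Gamma_n$ is finite, one $\gamma$ then works for infinitely many $N$, and the proposition follows.

Fix $N$. As $\nu(A_0\sm A_N)<c$, there are a family $\F$ and a pattern $P$ such that $w(\F)+\cost(P)<c$ and $A_0\sm A_N\subseteq X(\F)\cup G$, where $G=X(P)$. Every chain of $\F$ has at least two links. Let $V=X(\F^{\leq n})\in\B_n$ and $\E=\F^{\geq n}$. By \eqref{split} we have $w(\E)\leq1/4$ and $\nu(V\cup G)\leq3c$, so that $\phi(A_0\sm(V\cup G))\geq c$. Hence some atom $a\subseteq A_0\sm V$ of $\B_n$ satisfies
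\begin{equation}\label{atom}
\phi(a\sm G)\geq\frac c{r_n}>\frac{3\cdot2^n}{K_n},\qquad a\sm(G\cup X(\E))\subseteq A_N .
\end{equation}
In the same way we obtain $a'$, $P'$, $G'$ and $\E'$ satisfying \eqref{atom} for $A_N'$.

For a pattern $Q$ and a node $z$ of level $n+1$, let $Q_z$ consist of the terms of $Q$ whose nodes are $\geq z$. Call $z$ {\em heavy} for $Q$ if $\cost(Q_z)\geq1/K_n$. Each of $P$ and $P'$ has at most $K_n$ heavy nodes. Since $d_{n+1}>K_n^2$, there is a translation $\sigma$, acting only on the entry $n+1$, which maps no heavy node for $P$ to a heavy node for $P'$. It fixes every member of $\B_n$. Let $\gamma\in\Gamma_n$ be $\sigma$ followed by the flips which take $a$ to $a'$.

\begin{cla}\label{claim-meet}
$\phi(a'\sm(\gamma G\cup G'))\geq2/K_n$.
\end{cla}

\begin{proof}
Otherwise $a'$ is covered by $\gamma P$, $P'$ and a pattern $Q$ of cost less than $2/K_n$. By \eqref{atom}, no single term of these three patterns contains $a'$. So all terms at nodes of level at most $n$ are disjoint from $a'$. On $a'$, terms above distinct nodes of level $n+1$ depend on disjoint sets of coordinates. It follows that for some node $z$ of level $n+1$,
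\[
a'\subseteq\gamma X(P_{\sigma^{-1}z})\cup X(P_z')\cup X(Q_z).
\]
If $z$ is not heavy for $P'$, we apply $\gamma^{-1}$ and get $\phi(a\sm G)\leq3\cdot2^n/K_n$. If $z$ is heavy for $P'$, then $\sigma^{-1}z$ is not heavy for $P$, and we get $\phi(a'\sm G')\leq(2^n+2)/K_n$. Both conclusions contradict \eqref{atom}.
\end{proof}

Let $\mathcal R$ be any family of weight less than $2^{-n}$. Then $\gamma\E\cup\E'\cup\mathcal R$ is a family located in $[n,\infty)$, of weight at most $1=p_0$. By Proposition \ref{removal} its union is $(n,1)$-negligible. Since $g(\gamma G\cup G')\leq2^n+1\leq K_n$, Claim \ref{claim-meet} and \eqref{atom} give
\[
\phi\big((\gamma A_N\cap A_N')\sm X(\mathcal R)\big)\geq\frac2{K_n}-\frac1{K_n}=\frac1{K_n}.
\]
Every other family has weight at least $2^{-n}\geq1/K_n$. This proves \eqref{meet}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homogeneous}]
By Proposition \ref{ergodic}, $\HH$ is weakly homogeneous. So $\HH\cong\mathcal N^I$, where $\mathcal N$ is a homogeneous complete Boolean algebra and, by the ccc, $I$ is countable. We have seen that $\M$ embeds into a nonzero principal ideal of $\HH$. Since $\M$ is atomless, $\mathcal N$ is not the two element algebra, and so it is atomless. It therefore has a partition of unity indexed by $I$, whence $\mathcal N\cong\mathcal N^I\cong\HH$. Thus $\HH$ is homogeneous. In particular it is isomorphic to the principal ideal into which $\M$ embeds.
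\end{proof}

This completes the proof of Theorem \ref{main}. Together with Theorem \ref{PV} and Lemma \ref{countable-rank}, it determines the cofinal structure of the embeddability relation.

\begin{coro}
\begin{enumerate}
\item[$(1)$] The members of a class of separable Maharam algebras all embed into one separable Maharam algebra if and only if their ranks are bounded below $\omega_1$.
\item[$(2)$] There is an $\omega_1$-sequence of homogeneous separable Maharam algebras, each embedding into the later ones, such that every separable Maharam algebra embeds into one of them. No countable collection of separable Maharam algebras has this last property.
\end{enumerate}
\end{coro}

\begin{proof}
Part (1) follows from Theorem \ref{main}, Lemma \ref{countable-rank} and the monotonicity of the rank. For (2) take $(\HH_{\alpha_\xi})_{\xi<\omega_1}$, where $\alpha_\xi\geq\xi$ is a countable ordinal bounding the ranks of the earlier terms. The last assertion follows from Theorem \ref{PV}.
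\end{proof}

The proof of exhaustivity in \S 4 is a compactness argument, and it gives no explicit upper bound for $\rk(\HH_\alpha)$. We leave open the problem of finding the least rank of a separable Maharam algebra that contains all those of rank at most $\alpha$.

\end{document}
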